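\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{ithe}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{ques}[theo]{Question}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wed}{{\mathord{\wedge}}}
\newcommand{\rad}{\mathbf{r}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[Lyapunov spectra of periodic orbits: a short proof]{A short proof of the Bochi--Bonatti theorem on Lyapunov spectra of periodic orbits}
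\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D30 (primary), 15A18 (secondary)}

\begin{document}

\begin{abstract}
Bochi and Bonatti determined which Lyapunov spectra arise from small changes of the derivative of a diffeomorphism along long periodic orbits. We give a short proof of their theorem, including its uniform version for cocycles with monotone paths of spectra. The main step uses one shear that changes no eigenvalue. It produces a second invariant subbundle, and the required estimate follows by subtracting vectors of the two subbundles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Moving the Exponents of a Periodic Orbit}

The Lyapunov exponents of a long periodic orbit can be very sensitive to $C^1$-small changes of the diffeomorphism. Franks Lemma \cite{Franks} turns the study of this sensitivity into a problem about products of matrices, in which each factor may be altered slightly.

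For an example, take a product of many factors $\diag(1/2,2)$ followed by $m$ identity matrices. If each identity is replaced by the rotation of angle $\pi/(2m)$, the axes are exchanged and both exponents become zero. Without the stretch of identities, an invariant cone would keep the exponents apart. In general one asks:

\begin{ques}
Which spectra can a long periodic orbit acquire under a small perturbation of the derivative along it?
\end{ques}

Ma\~n\'e \cite{Mane} showed that lack of domination allows a change of index. Perturbations making all exponents equal were found by Bonatti, D\'iaz and Pujals \cite{BDP} within a homoclinic class, and by Bonatti, Gourmelon and Vivier \cite{BGV} for arbitrary long orbits. Abdenur, Bonatti and Crovisier \cite{ABC} approximated the spectrum of an ergodic measure by periodic spectra. The complete answer is due to Bochi and Bonatti \cite{BB}. We know of no other proof of it; later work such as \cite{CCGWY} quotes it from there. Our purpose is to give a simpler one.

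\subsubsection{Graphs of Spectra}
Following \cite{BB}, we encode exponents $\lambda_1\le\dots\le\lambda_d$ by their \emph{Lyapunov graph} $\bsigma=(\bsigma_0,\dots,\bsigma_d)$, where $\bsigma_i=\lambda_1+\dots+\lambda_i$. It belongs to the set $\cS_d$ of convex sequences $(\sigma_0,\dots,\sigma_d)$ with $\sigma_0=0$. Graphs are compared coordinate by coordinate. For an invariant measure we use the integrated exponents.

Fix diffeomorphisms $f_k$ of a compact manifold of dimension $d\ge 2$, converging to a diffeomorphism $f$ in the $C^1$ topology. (The sequence may be constant.) Let $\gamma_k$ be a periodic orbit of $f_k$, with period tending to infinity, and let $\mu_k$ be the invariant probability on $\gamma_k$. A \emph{modification} of $f_k$ is a diffeomorphism that agrees with $f_k$ on $\gamma_k$. Those we construct also agree with $f_k$ outside any prescribed neighborhood of $\gamma_k$.

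For a compact invariant set $\Lambda$, let $I(\Lambda)$ consist of $d$ and of the numbers $\dim F$, where $F\oplus V$ runs over the dominated splittings on $\Lambda$ and $F$ is the weaker bundle.

\subsubsection{Raising the Graph}

\begin{ithe}[{\cite[Theorems 1 and 2]{BB}}]\label{t.1}
Suppose that $\gamma_k\to\Lambda$ in the Hausdorff topology, and let $\eps>0$. Then for all large $k$ the following holds. If $\sigma\in\cS_d$ satisfies $\sigma\ge\bsigma(f_k,\gamma_k)$, with equality on $I(\Lambda)$, then $\sigma=\bsigma(g,\gamma_k)$ for some modification $g$ that is $\eps$-$C^1$-close to $f_k$.
\end{ithe}

We prove this in the strong form of Theorem~\ref{t.raise}. There the constants depend only on the dimension, a bound for the matrices, and $\eps$. Moreover, $\sigma$ is reached by a short path of cocycles along which the graph rises monotonically and, when possible, keeps its stable index. Such paths are the input of Gourmelon's version of Franks Lemma \cite{Gou}.

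\subsubsection{Lowering the Graph, and the Full Answer}
For an invariant probability $\mu$ on $\Lambda$, let $\cG(\mu,\Lambda)$ be the set of $\sigma\in\cS_d$ such that $\sigma\ge\bsigma(f,\mu)$, with equality on $I(\Lambda)$.

\begin{ithe}[{\cite[Theorems 3 and 4]{BB}}]\label{t.2}
Suppose that $\mu_k\to\mu$ in the weak-star topology. Consider the sequences of modifications $g_k$ whose $C^1$-distance to $f_k$ tends to zero.
\begin{enumerate}
\item[(a)] One of these sequences satisfies $\bsigma(g_k,\gamma_k)=\bsigma(f,\mu)$ for all $k$.
\item[(b)] If also $\gamma_k\to\Lambda$, then the set of limits of $\bsigma(g_k,\gamma_k)$, over all these sequences, is $\cG(\mu,\Lambda)$.
\end{enumerate}
\end{ithe}

\subsection{Comparison with the Original Proof}

We keep the plan of \cite{BB}. Two neighboring exponents are mixed by induction on the dimension, and this operation is repeated a bounded number of times. To lower the graph, one cuts the orbit into blocks and prevents cancellations between them. The simplifications are as follows.

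\begin{itemize}
\item The hardest part of \cite{BB} is the inductive step, its Lemma~3.7. It creates a very small angle, perturbs a second time, and then follows three bundles along the orbit to find a point where domination fails. We use one shear and the triangle inequality (\S\ref{ss.step}). No point has to be located, and multiple eigenvalues need no separate treatment.
\item Small angles are now needed only in dimension two, where an explicit sum replaces the case analysis of \cite[Lemma~3.3]{BB} (\S\ref{ss.two}).
\item An averaging inequality bounds the number of operations (Lemma~\ref{l.sweep}). The same argument covers cocycles with a nontrivial dominated splitting and, with a small change, paths of constant stable index.
\item To lower the graph we estimate a single number, the sum of the growth rates of all exterior powers. This removes the search for a starting point that suits every power. The six geometric Lemmas 5.4--5.9 of \cite{BB} are replaced by the fact that a product of nonzero polynomials is nonzero (Lemma~\ref{l.poly}).
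\end{itemize}

\subsection{Other Sources and Organization of the Paper}

Shears that preserve eigenvalues, and the use of a small angle to mix two exponents, go back to \cite{Mane} and also appear in \cite{BB}. The sum in \S\ref{ss.two} is in the spirit of Perron's criterion for exponential dichotomy \cite{Perron}. Preventing cancellations by small perturbations is the method of Millionshchikov \cite{Mil}, used also in \cite{Mane,ABC}. Bochi \cite{Bochi} sums over exterior powers for a different purpose, and Lemma~\ref{l.poly} is a relative of the theorem of Abels, Margulis and Soifer \cite{AMS}.

No result of \cite{BB} is used. We take for granted only Franks Lemma, the persistence of dominated splittings, and the subadditive formula for Lyapunov exponents. They are stated in Section~\ref{s.def}. Section~\ref{s.mix} mixes two exponents, Section~\ref{s.raise} proves Theorem~\ref{t.1}, and Section~\ref{s.lower} proves Theorem~\ref{t.2}.

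\section{Definitions and Standard Facts}\label{s.def}

\subsection{Cyclic Cocycles}\label{ss.cyclic}

A \emph{cyclic cocycle} $A$ of dimension $d$ and period $n$ is a family of isomorphisms $A_t\colon E_t\to E_{t+1}$, $t\in\Z/n\Z$, between $d$-dimensional euclidean spaces. For $m\in\Z$, let $A^m_t\colon E_t\to E_{t+m}$ be the corresponding composition. The \emph{eigenvalues} of $A$ are those of the \emph{return map} $A_t^n$. Applying $\frac1n\log|\cdot|$ to them gives the exponents, and hence the graph $\bsigma(A)$.

We say that $A$ is \emph{bounded by $K$} if $\|A_t^{\pm1}\|\le K$ for all $t$. We put $\|B-A\|=\max_t\|B_t-A_t\|$. A continuous path of cocycles starting at $A$ is \emph{$\eps$-short} if it stays at distance less than $\eps$ from $A$. If $A$ is bounded by $K$ and $\eps\le 1/(2K)$, then the cocycles of such a path are bounded by $2K$, and their inverses form a $2K^2\eps$-short path.

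If $W$ is an invariant subbundle, then $A$ is block triangular with respect to $W\oplus W^\perp$. The diagonal blocks are the restriction $A|W$ and the quotient $A/W$, both bounded by $K$ if $A$ is. A path starting at either block \emph{extends} to an equally short path starting at $A$: leave the other blocks unchanged. The eigenvalues of the other diagonal block do not move.

\subsection{Domination}

For cyclic cocycles $P$ and $Q$ of the same period, put
\[
r_m(t)=\|P^m_{t-m}\|\,\|Q^{-m}_t\| ,\qquad\text{so that}\qquad r_{m+m'}(t)\le r_m(t)\,r_{m'}(t-m).
\]
We write $P\prec_C Q$ if $r_m(t)\le Ce^{-m/C}$ for all $t$ and all $m\ge0$. When $P$ and $Q$ are restrictions or quotients of a given cocycle, we name them by their bundles. The cocycle $A$ is \emph{$C$-dominated at index $i$} if it has an invariant splitting $F\oplus V$ with $\dim F=i$ and $F\prec_C V$. In that case $F$ carries the $i$ smallest exponents and $V$ carries the others.

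The next lemma is standard; for (c) compare \cite[Lemma~4.4]{BDP}.

\begin{lemm}\label{l.dom}
For cocycles bounded by $K$ the following hold, where $C'$ and the bound in {\rm(b)} depend only on $K$ and on $\ell$ or $C$.
\begin{enumerate}
\item[(a)] If for each $t$ there is $m\le\ell$ with $r_m(t)\le1/2$, then $P\prec_{C'}Q$.
\item[(b)] If $F\prec_C V$ are invariant subbundles of one cocycle, then the angle between them is bounded below.
\item[(c)] If $H\subset V$ are invariant subbundles, $P\prec_C H$ and $P\prec_C V/H$, then $P\prec_{C'}V$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Going backwards from $t$, cut an interval of length $m$ into pieces given by the hypothesis and a remainder shorter than $\ell$. This gives $r_m(t)\le K^{2\ell}2^{-\lfloor m/\ell\rfloor}$.

(b) Take $m$ with $Ce^{-m/C}\le1/2$. For unit vectors $u\in F_t$ and $v\in V_t$ we have $K^m\|v-u\|\ge\frac12\|A_t^mv\|\ge\frac12K^{-m}$.

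(c) Write $A_t^{-m}|V_t$ in block triangular form. The off-diagonal block is a sum of $m$ terms. Each consists of $j$ backward steps in $V/H$, one step of norm at most $K$, and $m-1-j$ backward steps in $H$. Cutting $P^m_{t-m}$ at the same places, we get
\[
\|P^m_{t-m}\|\,\big\|A_t^{-m}|V_t\big\|\le 2Ce^{-m/C}+mK^2C^2e^{-(m-1)/C}. \qedhere
\]
\end{proof}

\subsection{Continuous Cocycles and Persistence}\label{ss.cont}

Let $\cA$ be a continuous automorphism of a $d$-dimensional euclidean vector bundle, covering a homeomorphism $T$ of a compact metric space. Its restriction $\cA|\gamma$ to a periodic orbit is a cyclic cocycle. Given periodic orbits $\gamma_k$, an \emph{approximating sequence} is a sequence of cyclic cocycles $B^{(k)}$ with $\|B^{(k)}-\cA|\gamma_k\|\to0$.

We use the usual persistence properties of dominated splittings \cite[Appendix~B.1]{BDV} in the following form. In (P2) and (P3), $B^{(k)}$ is an approximating sequence and $\gamma_k\to\Lambda$.
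\begin{enumerate}
\item[(P1)] Given $d,K,C$, there are $\eta>0$ and $C'$ with this property: if $B$ is bounded by $K$ and $C$-dominated at index $i$, and $\|A-B\|<\eta$, then $A$ is $C'$-dominated at index $i$.
\item[(P2)] Given $C$, for all large $k$ every index at which $B^{(k)}$ is $C$-dominated belongs to $I(\Lambda)$.
\item[(P3)] If $F\oplus V$ is a dominated splitting on $\Lambda$, then for large $k$ the cocycle $B^{(k)}$ has a dominated splitting $F^{(k)}\oplus V^{(k)}$ of the same index, and $F^{(k)}(x_k)\to F(x)$ whenever $\gamma_k\ni x_k\to x$.
\end{enumerate}

For an invariant probability $\mu$, the sum of the $i$ largest integrated exponents is
\begin{equation}\label{e.L}
L_i(\cA,\mu)=\inf_{m\ge1}\frac1m\int\log\|\wed^i\cA^m\|\,d\mu ,
\end{equation}
and $\bsigma_i=L_d-L_{d-i}$; see \cite[Chapter~3]{Arnold}. For a cyclic cocycle this number is $L_i(B)=\frac1n\log\rad(\wed^iB^n_t)$, where $\rad$ is the spectral radius.

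Let $B^{(k)}$ be an approximating sequence, and suppose that $\mu_k\to\mu$. Applying \eqref{e.L} with each fixed $m$ gives
\begin{equation}\label{e.semi}
\limsup_k L_i(B^{(k)})\le L_i(\cA,\mu),\qquad \lim_k L_d(B^{(k)})=L_d(\cA,\mu).
\end{equation}

\subsection{From Cocycles to Diffeomorphisms}\label{ss.franks}

Franks Lemma \cite{Franks,Mane} says the following, in the setting of the introduction. For each $\eps>0$ there is $\eta>0$ such that, for large $k$, every cocycle $\eta$-close to $Df_k|\gamma_k$ is the derivative along $\gamma_k$ of a modification $\eps$-close to $f_k$. This modification can be taken equal to $f_k$ outside any prescribed neighborhood of $\gamma_k$. If closeness is not required, then for every $k$ any cocycle joined to $Df_k|\gamma_k$ by a path can be realized in this way.

As in \cite{BB}, we regard the derivatives of all the $f_k$, together with that of $f_\infty=f$, as one continuous cocycle. Its base is the product of $\mathbb N\cup\{\infty\}$ and the manifold, with the map $(k,x)\mapsto(k,f_k(x))$. Thus it suffices to prove the theorems for cocycles.

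\section{Mixing Two Neighboring Exponents}\label{s.mix}

Let $0<i<d$. A path of cyclic cocycles is \emph{$i$-mixing} if:
\begin{itemize}
\item all its cocycles have only real eigenvalues;
\item $\bsigma_j$ is constant for $j\ne i$;
\item $\bsigma_i$ is non-decreasing and ends at $(\bsigma_{i-1}+\bsigma_{i+1})/2$.
\end{itemize}
So $\lambda_i$ and $\lambda_{i+1}$ approach each other until they meet, and no other exponent moves.

\begin{prop}\label{p.mix}
Given $d\ge2$, $K>1$ and $\eps>0$, there is $C=C(d,K,\eps)$ with the following property. Let $A$ be a $d$-dimensional cyclic cocycle bounded by $K$, with real eigenvalues and period $n\ge C$, and let $0<i<d$. If no $\eps$-short $i$-mixing path starts at $A$, then $A$ is $C$-dominated at index $i$.
\end{prop}

An example shows the difficulty and its solution. Let $A_t=\diag(1,2,4)$, except on a long stretch, occupying a small fraction of the period, where $A_t=\diag(1,2,1/2)$. Domination at index $1$ is very weak. Yet both the restriction to $\langle e_1,e_2\rangle$ and the quotient by $\langle e_3\rangle$ equal $\diag(1,2)$, so the weakness is invisible in dimension two. Now tilt the second invariant line slightly towards $e_3$ at the end of the stretch, without changing eigenvalues. Followed backwards, the new line aligns with $e_3$, so the new invariant plane is only weakly dominated. The proof is this observation in contrapositive form: if both the old and the tilted bundle dominate, then so does the direction of the tilt.

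We argue by induction on $d$. We may assume that $\eps\le1/(2K)$. Suppose that no $\eps$-short $i$-mixing path starts at $A$. The constant path is not mixing, so $\lambda_i<\lambda_{i+1}$. Let $F\oplus V$ be the invariant splitting in which $F$ carries $\lambda_1,\dots,\lambda_i$ and $V$ carries the other exponents.

In this section a \emph{constant} is a positive number depending only on $d,K,\eps$, and $\prec$ means $\prec_C$ for some constant $C$. We may assume that $n$ exceeds any given constant. We must prove that $F\prec V$.

\subsection{Dimension Two}\label{ss.two}

In orthonormal bases whose first vector lies in $F$, write $A_j=\left(\begin{smallmatrix}a_j&b_j\\0&c_j\end{smallmatrix}\right)$. Fix a time $t$ and put
\[
\rho_m=\prod_{j=1}^m\frac{a_{t-j}}{c_{t-j}},\qquad S=\sum_{m=0}^{n-1}|\rho_m| .
\]
Thus $|\rho_m|$ is the number $r_m(t)$ for the pair $(F,E/F)$. The return map at $t$ is $\left(\begin{smallmatrix}a&b\\0&c\end{smallmatrix}\right)$, where $|a|<|c|$ and
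\begin{equation}\label{e.sum}
\frac bc=\sum_{m=0}^{n-1}\rho_m\,\frac{b_{t-m-1}}{c_{t-m-1}} .
\end{equation}

We construct a $1$-mixing path in two stages. First move each $b_j$ linearly by $\pm\eps/2$, with signs chosen so that all the changes in \eqref{e.sum} have the same sign as the sum. (If the sum is zero, use either sign.) The eigenvalues stay fixed, and at the end $|b/c|\ge\eps S/(2K)$.

Next multiply the map at time $t$ on the right by $\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$. The return map keeps its determinant, and its trace becomes $a+c+sb$. Move $s$ from $0$ towards $-(a+c)/b$, where the trace vanishes, and stop as soon as the eigenvalues have equal moduli. Up to that moment they are real and the spectral radius decreases. Also $|s|\le2|c/b|\le4K/(\eps S)$, so this stage moves the cocycle by at most $8K^2/(\eps S)$.

The whole path cannot be $\eps$-short. Therefore $S\le S_0:=16K^2/\eps^2$. Hence $|\rho_m|\le1/2$ for some $m\le\lceil2S_0\rceil$. As $t$ was arbitrary, Lemma~\ref{l.dom}(a) gives $F\prec E/F$.

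For the original cocycle, $|b/c|\le K^2S_0$ by \eqref{e.sum}, and $|a/c|=|\rho_n|\le1/2$ because $n$ is large. The line $V_t$ is spanned by $\big(b/(c-a),1\big)$, so its angle with $F_t$ is bounded below by a constant. The projection $V\to E/F$ is then a conjugacy with bounded inverse, and $F\prec V$.

\subsection{The Inductive Step}\label{ss.step}

Let $d\ge3$. We may assume that $\dim V\ge2$. Indeed, passing to the inverse cocycle exchanges $F$ and $V$ and turns $i$-mixing paths into $(d-i)$-mixing paths, at the cost of replacing $\eps$ by $\eps/(2K^2)$.

Let $B$ be the endpoint of an $\eps/2$-short path from $A$ with constant eigenvalues; this includes $B=A$. Let $B'$ be a restriction or quotient of $B$ whose exponents are $\lambda_1,\dots,\lambda_{d-1}$. Along an $i$-mixing path from $B'$ no exponent exceeds $\lambda_d$, so such a path extends to an $i$-mixing path from $B$. By our hypothesis on $A$, it cannot be $\eps/2$-short. Hence, by induction,
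\begin{equation}\label{e.ind}
\text{every such $B'$ is $C_0$-dominated at index $i$, where } C_0=C(d-1,2K,\eps/2).
\end{equation}

Since the eigenvalues are real, we can choose an invariant line bundle $H\subset V$ with exponent $\lambda_d$. We can also choose an invariant subbundle $G\subset V$ of codimension one in $V$ such that $V/G$ has exponent $\lambda_d$. It does not matter whether $H\subset G$. Let $\bar F$ be the image of $F$ in $E/H$. Applying \eqref{e.ind} to $A/H$ and to $A|(F\oplus G)$ gives
\begin{equation}\label{e.two}
\bar F\prec_{C_0}V/H,\qquad F\prec_{C_0}G .
\end{equation}
The main task is to show that $F\prec H$.

\medskip\noindent\emph{Part 1: The shear.}
Fix a time $t$, let $M=A^n_t$, and let $h$ be a unit vector of $H_t$, with $Mh=\xi h$. An eigenvector of the transpose of $M$ on $V_t/H_t$ gives a linear functional $\psi$ of norm one on $V_t$ with
\[
\psi(h)=0,\qquad \psi\circ M=\zeta\psi,\qquad |\zeta|\le|\xi| .
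\]
Extend $\psi$ by zero on $F_t$; these relations still hold. The extension factors through $E_t/H_t$. There the angle between $\bar F_t$ and $V_t/H_t$ is bounded below, by \eqref{e.two} and Lemma~\ref{l.dom}(b). So $\|\psi\|$ is at most a constant.

Define $U_sv=v+s\psi(v)h$. Then $U_s^{-1}=U_{-s}$, and
\[
U_sMU_s^{-1}=M+s(\zeta-\xi)\,\psi(\cdot)\,h=M\,U_{s(\zeta/\xi-1)} .
\]
Thus replacing the single map $A_t$ by $A_tU_{s(\zeta/\xi-1)}$ conjugates the return map at $t$ by $U_s$. Since $|\zeta/\xi-1|\le2$, there is a constant $\eta\le1$ such that, for $0\le s\le\eta$, this is an $\eps/2$-short path with constant eigenvalues.

Let $B$ be its endpoint. It agrees with $A$ on $F$, and it has an invariant subbundle $G'$ with $G'_t=U_\eta G_t$. Its return map on $F_t\oplus G'_t$ is conjugate to that of $A$ on $F_t\oplus G_t$. By \eqref{e.ind},
\begin{equation}\label{e.tilt}
F\prec_{C_0}G'\quad\text{for the cocycle } B .
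\end{equation}

\medskip\noindent\emph{Part 2: The subtraction.}
For $0<m<n$ define a norm on $E_t$ by
\[
N_m(v)=\big\|A^m_{t-m}|F_{t-m}\big\|\,\|A_t^{-m}v\|\le K^{2m}\|v\| .
\]
The map $A_t$ does not occur in this formula, so $A$ and $B$ define the same norm. By \eqref{e.two} and \eqref{e.tilt}, every $g\in G_t$ satisfies
\[
N_m(g)\le C_0e^{-m/C_0}\|g\|,\qquad N_m\big(g+\eta\psi(g)h\big)\le2C_0e^{-m/C_0}\|g\| .
\]
Let $\beta$ be the norm of $\psi|G_t$. Subtracting the two vectors, we obtain
\begin{equation}\label{e.far}
\beta\,N_m(h)\le3C_0\eta^{-1}e^{-m/C_0}.
\end{equation}

This is useful unless $\beta$ is small, and then $h$ is close to $G_t$. To see this, let $w\in V_t$ be the unit vector that represents $\psi|V_t$, and let $\nu\in V_t$ be a unit normal to $G_t$. Since $h$ and $w$ are orthonormal,
\[
\dist(h,G_t)^2=\langle\nu,h\rangle^2\le1-\langle\nu,w\rangle^2=\beta^2 .
\]
Comparing $h$ with its orthogonal projection on $G_t$ gives
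\begin{equation}\label{e.near}
N_m(h)\le C_0e^{-m/C_0}+K^{2m}\beta .
\end{equation}

Fix a constant integer $m_1$ with $C_0e^{-m_1/C_0}\le1/4$. If $\beta\le K^{-2m_1}/4$, then $N_{m_1}(h)\le1/2$ by \eqref{e.near}. Otherwise \eqref{e.far} gives $N_{m_2}(h)\le1/2$ for another constant $m_2$. We may assume that $n>m_1,m_2$. Now $N_m(h)$ is the number $r_m(t)$ for the pair $(F,H)$, and $t$ was arbitrary. So Lemma~\ref{l.dom}(a) gives $F\prec H$.

\medskip\noindent\emph{Part 3: Conclusion.}
By Lemma~\ref{l.dom}(b), the angle between $F$ and $H$ is bounded below. So the projection $F\to\bar F$ is a conjugacy with bounded inverse, and \eqref{e.two} yields $F\prec V/H$. Together with $F\prec H$ and Lemma~\ref{l.dom}(c), this gives $F\prec V$. Proposition~\ref{p.mix} is proved. \qed

\section{Raising the Lyapunov Graph}\label{s.raise}

\subsection{The Statement for Cocycles}

A graph $\sigma\in\cS_d$ has \emph{stable index} $p$ if $\sigma_p<\sigma_j$ for all $j\ne p$. This means that $p$ exponents are negative and the others are positive. The graphs of stable index $p$ form a convex set.

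\begin{theo}\label{t.raise}
Given $d\ge2$, $K>1$ and $\eps>0$, there is $C$ with the following property. Let $A$ be a $d$-dimensional cyclic cocycle bounded by $K$, of period at least $C$. Let $\sigma\in\cS_d$ satisfy $\sigma\ge\bsigma(A)$, with equality at $d$ and at every index where $A$ is $C$-dominated.

Then there is an $\eps$-short path from $A$ along which the graph is non-decreasing and ends at $\sigma$. If $\bsigma(A)$ and $\sigma$ have the same stable index, the path can be chosen to keep it.
\end{theo}

Theorem~\ref{t.1} follows at once, by (P2) and \S\ref{ss.franks}.

\begin{rema}
In \cite{BB} a splitting is called $\ell$-dominated if $r_\ell(t)<1/2$ for all $t$, where $\ell$ is a power of two. A $C$-dominated splitting has this property whenever $\ell>C\log 2C$. Hence Theorem~\ref{t.raise} contains Theorems 4.1, 4.12 and 4.14 of \cite{BB}. Their Theorem~4.11 follows by extending paths from a subbundle.
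\end{rema}

We will make the eigenvalues real, move one vertex of the graph at a time until we are close to $\sigma$, and then correct the remaining error.

\subsection{Three Elementary Lemmas}

The first lemma is known \cite[Lemma~6.6]{BC}, \cite{BGV}. That a single angle suffices is noted in \cite[Remark~4.5]{BB}, where it is deduced from work of Avila, Bochi and Damanik. We include a direct proof.

\begin{lemm}[Real eigenvalues]\label{l.real}
Let $A$ be bounded by $K$ and have period $n$. There is a path from $A$ with constant graph, staying within distance $\pi K/n$, that ends at a cocycle with real eigenvalues.
\end{lemm}

\begin{proof}
Choose an invariant filtration whose successive quotients are lines, or planes with non-real eigenvalues. Multiplying the $A_t$ on the right by block diagonal rotations perturbs these planes independently. So it suffices to treat one plane. Its return map has positive determinant. After choosing oriented orthonormal bases and scaling, we may assume that $A_t\in\mathrm{SL}(2,\R)$.

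Let $R_\theta$ be the rotation of angle $\theta$, and let $M_t(\theta)$ be the return map at $t$ of the cocycle $(A_jR_\theta)_j$. While its eigenvalues are not real, their moduli equal $1$ and its trace is $2\cos\alpha(\theta)$ with $0<\alpha<\pi$. Differentiating the trace gives
\[
-2\alpha'\sin\alpha=\sum_t\tr\big(M_t(\theta)R_{\pi/2}\big).
\]
For $M=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ with determinant $1$ and trace $2\cos\alpha$, we have $\tr(MR_{\pi/2})=b-c$ and
\[
(b-c)^2=4-(a+e)^2+(b+c)^2+(a-e)^2\ge4\sin^2\alpha .
\]
The matrices $M_t(\theta)$ lie in one conjugacy class of $\mathrm{SL}(2,\R)$, which is connected. So the $n$ terms of the sum have the same sign, and $|\alpha'|\ge n$. Hence the eigenvalues first become real at some $\theta\le\pi/n$, and we stop there.
\end{proof}

The second lemma is the usual diagonal correction, as in \cite[Lemma~4.6]{BB}.

\begin{lemm}[Small corrections]\label{l.correct}
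Let $A$ be bounded by $K$ and have real eigenvalues. Let $\sigma\in\cS_d$ satisfy $|\sigma_i-\bsigma_i(A)|\le\delta$ for all $i$. There is a path from $A$, staying within distance $K(e^{2\delta}-1)$, whose graph runs along the segment from $\bsigma(A)$ to $\sigma$.
\end{lemm}

\begin{proof}
Choose orthonormal bases in which all $A_t$ are triangular, with the $j$-th diagonal entry carrying the exponent $\lambda_j$. Put $\lambda_j'=\sigma_j-\sigma_{j-1}$, and multiply each $A_t$ by $\diag\big(e^{s(\lambda'_j-\lambda_j)}\big)$, $0\le s\le1$. The new exponents $(1-s)\lambda_j+s\lambda'_j$ are still in non-decreasing order.
\end{proof}

The third lemma is the Gauss--Seidel iteration, with $\sigma$ as an obstacle.

\begin{lemm}[Sweeping]\label{l.sweep}
Given $d$, $D$ and $\delta>0$, there is $N$ with the following property. Let $\tau,\sigma\in\cS_d$ satisfy $0\le\sigma-\tau\le D$ and $\tau_d=\sigma_d$. Then there are graphs
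\[
\tau=\tau^0\le\tau^1\le\dots\le\tau^N\le\sigma
\]
in $\cS_d$ such that $\sigma-\tau^N\le\delta$ and consecutive graphs differ in at most one coordinate. If $\tau$ and $\sigma$ have the same stable index, all $\tau^j$ can be chosen with that index.
\end{lemm}

\begin{proof}
A \emph{move at $i$} replaces $\tau_i$ by $\min\big(\sigma_i,(\tau_{i-1}+\tau_{i+1})/2\big)$. It does not decrease $\tau_i$, and it keeps $\tau$ convex and below $\sigma$. Put $u=\sigma-\tau$, so that $u_0=u_d=0$. By convexity of $\sigma$, after the move we have
\[
u_i\le(u_{i-1}+u_{i+1})/2 .
\]
Moving at $i=1,\dots,d-1$ in this order therefore gives $u_i\le(1-2^{-i})D$. So each sweep multiplies the bound on $u$ by $1-2^{-d}$, and we repeat it until the bound is below $\delta$.

Suppose that both graphs have stable index $p$. Moves at $i\neq p$ preserve this, so we may assume that $0<p<d$. Sweep in the order $1,\dots,p-1$, then $d-1,\dots,p+1$. Now $u_i\le(1-2^{1-d})D$ for all $i\ne p$. Finally, take $q=p\pm1$ with $\tau_q$ least, and replace $\tau_p$ by $\min\big(\sigma_p,(\tau_p+\tau_q)/2\big)$. This value is below both neighbors, so convexity and the index persist. Since $\sigma_p<\sigma_q$, the new $u_p$ is at most the average of the old $u_p$ and $u_q$. Hence it is at most $(1-2^{-d})D$, as before.
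\end{proof}

\subsection{Proof of Theorem~\ref{t.raise}}

We may assume that $\eps\le1/(2K)$. Take $\delta>0$ with $2K(e^{2\delta}-1)<\eps/2$. Let $N$ be given by Lemma~\ref{l.sweep} for $D=2d\log K$.

Each step must be too small to create domination that would obstruct a later step, so we choose the sizes backwards. Put $\eps_N=\eps/4$. For $j=N,\dots,1$:
\begin{itemize}
\item let $C_j=C(d,2K,\eps_j)$ be given by Proposition~\ref{p.mix};
\item let $\eta_j$ and $C'_j$ be given by (P1) for $d,2K,C_j$;
\item put $\eps_{j-1}=\frac12\min(\eps_j,\eta_j)$.
\end{itemize}
Then $\eps_0+\dots+\eps_{j-1}<\eta_j$ and $\eps_0+\dots+\eps_N<\eps/2$. Take $C$ larger than $\pi K/\eps_0$ and all the $C_j$ and $C'_j$.

Let $A$ and $\sigma$ be as in the theorem. We have $\bsigma_i(A)\ge-i\log K$ and, by convexity, $\sigma_i\le\frac id\sigma_d\le i\log K$. So Lemma~\ref{l.sweep} provides graphs $\tau^0=\bsigma(A),\dots,\tau^N$. Lemma~\ref{l.real} gives an $\eps_0$-short path, with constant graph, from $A$ to a cocycle with real eigenvalues.

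Suppose that we have reached a cocycle $B$ with real eigenvalues, graph $\tau^{j-1}$, and $\|B-A\|<\eps_0+\dots+\eps_{j-1}$. If $\tau^j=\tau^{j-1}$, we do nothing. Otherwise these graphs differ at one coordinate $i$, and $\sigma_i>\bsigma_i(A)$. Hence $A$ is not $C$-dominated at $i$. By (P1), $B$ is not $C_j$-dominated at $i$. Proposition~\ref{p.mix} now gives an $\eps_j$-short $i$-mixing path from $B$. Since $\tau^j$ is convex, the graph passes through $\tau^j$ along this path, and we stop there.

After $N$ steps the graph is $\tau^N$, and the path has stayed within $\eps/2$ of $A$. Lemma~\ref{l.correct} takes us to $\sigma$ within a further $\eps/2$. The graph has run monotonically along the polygon $\tau^0,\dots,\tau^N,\sigma$. If all these vertices have the same stable index, so does the whole polygon. \qed

\section{Lowering the Lyapunov Graph}\label{s.lower}

\subsection{The Statement for Cocycles}

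We use the setting of \S\ref{ss.cont}. The set $\cG(\mu,\Lambda)$ is defined as in the introduction, with $\cA$ in place of $Df$.

\begin{theo}\label{t.lower}
Let $\gamma_k$ be periodic orbits whose periods tend to infinity and whose invariant probabilities $\mu_k$ converge to $\mu$.
\begin{enumerate}
\item[(a)] Some approximating sequence satisfies $\bsigma(B^{(k)})=\bsigma(\cA,\mu)$ for all $k$. Each $B^{(k)}$ can be chosen joined to $\cA|\gamma_k$ by a path.
\item[(b)] Suppose also that $\gamma_k\to\Lambda$. If the graphs of an approximating sequence converge, their limit is in $\cG(\mu,\Lambda)$. Conversely, for each $\sigma\in\cG(\mu,\Lambda)$ some approximating sequence has graph exactly $\sigma$ for all large $k$.
\end{enumerate}
\end{theo}

Theorem~\ref{t.2} follows by \S\ref{ss.franks}. Extending the perturbations continuously to the whole base gives Theorems 5.1 and 5.3 of \cite{BB}.

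By \eqref{e.semi}, no $L_i$ can exceed its target in the limit. So for (a) it will be enough to bound the sum $\sum_iL_i$ from below.

\subsection{A Lemma on Polynomials}

For $P\in\mathrm{GL}(d,\R)$, put $\Phi(P)=\prod_{i=1}^d\|\wed^iP\|$.

\begin{lemm}\label{l.poly}
Given $d$ and $0<\eps<1$, there is $c>0$ with the following property. For all $P,Q\in\mathrm{GL}(d,\R)$ there are matrices $R$ and $R'$ within distance $\eps$ of $\Id$ such that
\[
\Phi(PRQ)\ge c\,\Phi(P)\Phi(Q),\qquad \prod_{i=1}^d\rad\big(\wed^i(PR')\big)\ge c\,\Phi(P).
\]
\end{lemm}

\begin{proof}
For each $i$, let $\theta_i$ be a nonzero linear functional on $\mathrm{End}(\wed^i\R^d)$. The entries of $\wed^iR$ are the $i\times i$ minors of $R$, and no two minors share a monomial. So $\theta_i(\wed^iR)$ is a nonzero polynomial in $R$. The product of these polynomials cannot vanish on a ball. By homogeneity and compactness there is $c_0>0$, independent of the $\theta_i$, such that
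\[
\max_{\|R-\Id\|\le\eps}\ \prod_i|\theta_i(\wed^iR)|\ge c_0\prod_i\|\theta_i\| .
\]

For the first inequality, take $\theta_i(X)=\langle u_i,(\wed^iP)X(\wed^iQ)v_i\rangle$, where $u_i$ and $v_i$ are unit vectors most expanded by $(\wed^iP)^*$ and $\wed^iQ$ respectively. Then $\|\theta_i\|=\|\wed^iP\|\,\|\wed^iQ\|$ and $|\theta_i(\wed^iR)|\le\|\wed^i(PRQ)\|$.

For the second, take $\theta_i(X)=\tr\big((\wed^iP)X\big)$. Then $\|\theta_i\|\ge\|\wed^iP\|$ and $|\theta_i(\wed^iR)|\le2^d\,\rad(\wed^i(PR))$. So $c=2^{-d^2}c_0$ works.
\end{proof}

\subsection{Proof of Theorem~\ref{t.lower}}

Let $\cA$ be bounded by $K$.

\medskip\noindent\emph{Proof of {\rm(a)}.}
Fix $0<\eps<1$, take $c$ from Lemma~\ref{l.poly}, and choose an integer $m>|\log c|/\eps$. The function $\varphi=\log\Phi(\cA^m)$ is continuous. By \eqref{e.L},
\[
\frac1m\int\varphi\,d\mu\ge\sum_iL_i(\cA,\mu).
\]
Let $n\ge m$ be the period of $\gamma_k$, and let $q=\lfloor n/m\rfloor$. By averaging over the orbit, there is $y\in\gamma_k$ with $\sum_{p=0}^{q-1}\varphi(T^{pm}y)\ge q\int\varphi\,d\mu_k$.

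Cut the return map at $y$ into blocks $P_{q-1}\cdots P_0$, where $P_p$ starts at $T^{pm}y$. Each block has length $m$, except that the last also takes the $n-qm<m$ remaining factors. These factors decrease its $\Phi$ by a factor of at most $K^{d^2m}$. Use the first inequality of Lemma~\ref{l.poly} $q-1$ times and then the second once. We obtain $R_0,\dots,R_{q-1}$ within $\eps$ of $\Id$ such that
\[
\prod_i\rad\big(\wed^i(P_{q-1}R_{q-1}\cdots P_0R_0)\big)\ge c^q\prod_p\Phi(P_p).
\]
Let $B$ be obtained from $\cA|\gamma_k$ by multiplying the map at $T^{pm}y$ on the right by $R_p$, for each $p$. Then $\|B-\cA|\gamma_k\|\le K\eps$ and
\[
\sum_iL_i(B)\ge\frac qn\Big(\int\varphi\,d\mu_k+\log c\Big)-\frac{d^2m\log K}{n}.
\]
As $k\to\infty$ we have $q/n\to1/m$. So for all large $k$ the right side exceeds $\sum_iL_i(\cA,\mu)-\eps$.

Let $\eps$ tend to zero slowly with $k$, and leave the first few cocycles unperturbed. We get an approximating sequence with
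\[
\liminf_k\sum_iL_i(B^{(k)})\ge\sum_iL_i(\cA,\mu).
\]
Together with \eqref{e.semi}, this forces $L_i(B^{(k)})\to L_i(\cA,\mu)$ for every $i$. That is, $\bsigma(B^{(k)})\to\bsigma(\cA,\mu)$. Lemmas \ref{l.real} and~\ref{l.correct} now make the graphs exactly equal to $\bsigma(\cA,\mu)$, by further perturbations whose sizes tend to zero. Since $\|R_p-\Id\|<1$, every perturbation we made can be reached by a path.

\medskip\noindent\emph{Proof of {\rm(b)}.}
Suppose that $\bsigma(B^{(k)})\to\sigma$ for an approximating sequence. By \eqref{e.semi}, $\sigma\ge\bsigma(\cA,\mu)$ with equality at $d$. Let $F\oplus V$ be a dominated splitting on $\Lambda$ with $\dim F=i$, and write $\jac$ for the modulus of the determinant. By (P3),
\[
\bsigma_i(B^{(k)})=\int\log\jac\big(B^{(k)}|F^{(k)}\big)\,d\mu_k\ \longrightarrow\ \int\log\jac(\cA|F)\,d\mu=\bsigma_i(\cA,\mu).
\]
So $\sigma\in\cG(\mu,\Lambda)$.

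Conversely, let $\sigma\in\cG(\mu,\Lambda)$, and take $B^{(k)}$ from (a). Given $\eps>0$, let $C$ be given by Theorem~\ref{t.raise} for $d,2K,\eps$. For large $k$, the cocycle $B^{(k)}$ is bounded by $2K$ and has period at least $C$. By (P2), it is $C$-dominated only at indices in $I(\Lambda)$, where its graph agrees with $\sigma$. Theorem~\ref{t.raise} gives a cocycle within $\eps$ of $B^{(k)}$ whose graph is $\sigma$. Letting $\eps$ tend to zero slowly with $k$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ABC} F.~Abdenur, C.~Bonatti and S.~Crovisier, Nonuniform hyperbolicity for $C^1$-generic diffeomorphisms, \emph{Israel J. Math.} 183 (2011), 1--60.

\bibitem{AMS} H.~Abels, G.~Margulis and G.~Soifer, Semigroups containing proximal linear maps, \emph{Israel J. Math.} 91 (1995), 1--30.

\bibitem{Arnold} L.~Arnold, \emph{Random dynamical systems}, Springer, 1998.

\bibitem{Bochi} J.~Bochi, Generic linear cocycles over a minimal base, \emph{Studia Math.} 218 (2013), 167--188; arXiv:1302.5542.

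\bibitem{BB} J.~Bochi and C.~Bonatti, Perturbation of the Lyapunov spectra of periodic orbits, \emph{Proc. London Math. Soc.} 105 (2012), 1--48; arXiv:1004.5029. Statement numbers refer to the revision of May 2011.

\bibitem{BC} C.~Bonatti and S.~Crovisier, R\'ecurrence et g\'en\'ericit\'e, \emph{Invent. Math.} 158 (2004), 33--104.

\bibitem{BDP} C.~Bonatti, L.~J.~D\'iaz and E.~R.~Pujals, A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources, \emph{Ann. of Math.} 158 (2003), 355--418.

\bibitem{BDV} C.~Bonatti, L.~J.~D\'iaz and M.~Viana, \emph{Dynamics beyond uniform hyperbolicity}, Springer, 2005.

\bibitem{BGV} C.~Bonatti, N.~Gourmelon and T.~Vivier, Perturbations of the derivative along periodic orbits, \emph{Ergodic Theory Dynam. Systems} 26 (2006), 1307--1337.

\bibitem{CCGWY} C.~Cheng, S.~Crovisier, S.~Gan, X.~Wang and D.~Yang, Hyperbolicity versus non-hyperbolic ergodic measures inside homoclinic classes, arXiv:1507.08253.

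\bibitem{Franks} J.~Franks, Necessary conditions for stability of diffeomorphisms, \emph{Trans. Amer. Math. Soc.} 158 (1971), 301--308.

\bibitem{Gou} N.~Gourmelon, A Franks' lemma that preserves invariant manifolds, arXiv:0912.1121.

\bibitem{Mane} R.~Ma\~n\'e, An ergodic closing lemma, \emph{Ann. of Math.} 116 (1982), 503--540.

\bibitem{Mil} V.~M.~Millionshchikov, A proof of accessibility of the central exponents of linear systems, \emph{Siberian Math. J.} 10 (1969), 69--73.

\bibitem{Perron} O.~Perron, Die Stabilit\"atsfrage bei Differentialgleichungen, \emph{Math. Z.} 32 (1930), 703--728.

\end{thebibliography}

\end{document}
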